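# Algebraic equivalence on very general complete intersections: a proof by residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a complex projective variety and $X\subset Y$ a very general complete intersection of large multidegree. We show that a homologically nontrivial cycle on $Y$ restricts to an algebraically nontrivial cycle on $X$, provided the restriction has positive dimension. Nori proved this for smooth $Y$, and Di Gennaro, Franco and Marini proved it when the singular locus is small. Our proof allows arbitrary singularities. It uses neither Nori's connectivity theorem nor Hodge theory.

## 1. Introduction

Let $Y\subset P=\mathbb P^N$ be a complex projective variety of dimension $n+h$. Let $X$ be its intersection with $h$ very general hypersurfaces of large degrees. Let $d>0$, and let $Z$ be a cycle of dimension $d+h$ on $Y$ with nonzero rational homology class. The restriction $Z|_X\in CH_d(X)$ is known not to be algebraically equivalent to zero in the following cases.

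* $Y$ is smooth, $h=1$ and $n=2d+1$ (Griffiths [Gri]). Di Gennaro, Franco and Marini extended this to isolated singularities [DFM1].
* $Y$ is smooth (Nori [N, Theorem 1]).
* $\dim Y_{\rm sing}\le\min\{d+h-1,\,n-1\}$ (Di Gennaro, Franco and Marini [DFM2, Theorem 1]).

"Very general" means outside a countable union of proper closed subsets. This is also the meaning of "general" in [DFM2]; see Remark 6 and Lemma 8 there.

The only proof of the third result that I know is the original one. It resolves $Y$ and extends Nori's connectivity theorem, which rests on mixed Hodge theory, to a larger class of line bundles. It then uses Chow varieties to obtain a version of Nori's theorem for pairs, and specializes to hypersurfaces through the singular locus.

We give a direct proof of a stronger statement. Write $\Omega^i_Y=\bigwedge^i\Omega^1_Y$ for the sheaves of Kähler differentials, which vanish for $i>N$. Recall that a coherent sheaf $G$ on $P$ is *$m$-regular* if $H^v(G(m-v))=0$ for all $v>0$. By Serre vanishing we can fix an integer $c\ge1$ such that

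* $\Omega_Y^i$ is $(c-i)$-regular for every $i\geq 0$;
* $H^0(P,\mathcal O(a))\to H^0(Y,\mathcal O_Y(a))$ is surjective for every $a\ge c$.

**Theorem.** *Let $Y\subset P$ be any complex projective variety, let $d,h\ge1$, and let $a_1,\dots,a_h\ge c$. Let $(X_1,\dots,X_h)\in\prod_i|\mathcal O_Y(a_i)|$ be very general, and put $X=X_1\cap\dots\cap X_h$. Then for every cycle $Z$ of dimension $d+h$ on $Y$ with $\mathrm{cl}(Z)\neq0$ in $H_{2(d+h)}(Y,\mathbb Q)$, the class $Z|_X\in CH_d(X)$ is not algebraically equivalent to zero.*

**What is new.** The Theorem contains [DFM2, Theorem 1] (the case $h=0$ is trivial). It removes the hypothesis on $Y_{\rm sing}$ and gives an explicit $c$.

The proof needs none of the steps of the earlier proof listed above. We take a class $\alpha$ that pairs nontrivially with $Z$ and lift it through $h$ residue sequences, using one vanishing lemma. This produces a differential form on the universal complete intersection whose integral over the family of cycles $Z\cap X$ is $\langle\alpha,\mathrm{cl}(Z)\rangle$. An algebraic equivalence to zero would force this integral to vanish. The singular locus plays no role, so Nori's result above is reproved at the same time.

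**Borrowed ideas.** Spreading out, and the use of the universal complete intersection as a vector bundle over $Y$, come from [N]. The regularity estimate for kernel bundles goes back to Green [Gre], and Paranjape [P, §2] used it to make Nori's theorem effective. Viewing algebraic equivalence as homological equivalence in one dimension more is due to Bloch and Ogus [BO]. Comparing Kähler forms on a singular space with smooth forms follows Bloom and Herrera [BH].

**Tools.** We use basic intersection theory [F], resolution of singularities (to desingularize cycles), and three textbook facts.

**(R)** An $m$-regular sheaf $G$ on $P$ is $(m+1)$-regular. If $E$ is a $1$-regular vector bundle on $P$, then $G\otimes\bigwedge^jE$ is $(m+j)$-regular [L, 1.8.3, 1.8.9, 1.8.10].

**(B)** Let $T\subset\mathbb C^s$ be open, and let $p,\pi$ be the projections of $Y\times T$ to $Y$ and $T$. For $G$ coherent on $Y$ we have $R^v\pi_*p^*G=H^v(Y,G)\otimes\mathcal O_T$. This is flat base change together with relative GAGA.

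**(C)** Let $D$ be a smooth divisor in a complex manifold $A$ of dimension $r$. The residue sequence $0\to\Omega_A^\bullet\to\Omega_A^\bullet(\log D)\to\Omega_D^\bullet[-1]\to0$ has a connecting map $\delta:H_c^{2r-2}(D,\mathbb C)\to H_c^{2r}(A,\mathbb C)$, and
$$\int_A\delta\eta=\pm2\pi\sqrt{-1}\int_D\eta ,$$
with a universal sign. (By extension by zero this reduces to a polydisc, where it is Cauchy's formula.)

## 2. The key proposition

Put $S_0=\bigoplus_{i=1}^hH^0(P,\mathcal O(a_i))$. It is convenient to allow dummy parameters, so let $S=S_0\times\mathbb C^l$ for some $l\ge0$, and put $s=\dim S$. A point $t\in S$ determines homogeneous polynomials $F_{1,t},\dots,F_{h,t}$.

Let $T\subset S$ be any open ball. For $0\le k\le h$ put
$$\mathcal X_k=\{(y,t)\in Y\times T:\ F_{1,t}(y)=\dots=F_{k,t}(y)=0\},\qquad \mathcal X=\mathcal X_h .$$
Define a vector bundle $M_k$ on $P$ by the evaluation sequence
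$$0\to M_k\to S\otimes\mathcal O_P\to\bigoplus_{i\le k}\mathcal O_P(a_i)\to0. \tag{1}$$
Then $\mathcal X_k$ is an open subset of the total space of $M_k|_Y$. We write $p$ for each of the projections to $Y$. A cycle $Z$ of dimension $d+h$ on $Y$ has a flat pull-back $p^*Z$ on $\mathcal X$, of dimension $d+s$.

**Proposition.** *For every $\alpha\in H^{2(d+h)}(Y,\mathbb C)$ there is a compactly supported $C^\infty$ form $\omega$ of degree $2(d+s)$ on $P\times T$ with the following properties.*

*(a) The form $g^*\omega$ is closed for every holomorphic map $g:V\to\mathcal X$ from a complex manifold of dimension at most $2d+s$.*

*(b) $\int_{p^*Z}\omega=\langle\alpha,\mathrm{cl}(Z)\rangle$ for every cycle $Z$ of dimension $d+h$ on $Y$.*

## 3. The Proposition implies the Theorem

**Step 1: the choice of $X$.** Let $K_0\subset\mathbb C$ be a countable algebraically closed field over which $Y\subset P$ is defined. We require that $(X_1,\dots,X_h)$ lie on no proper closed subset defined over $K_0$. This excludes countably many subsets, independently of $Z$. By the second condition on $c$, we can then define the $X_i$ by a point $t\in S_0$ whose coordinates are algebraically independent over $K_0$.

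Every irreducible component of the Hilbert scheme of $Y$ has a $K_0$-point. So $Z$ is algebraically equivalent to a cycle defined over $K_0$. Restriction to $X$ and the class map both respect algebraic equivalence [F, Propositions 10.3 and 19.1.1]. We may therefore assume that $Z$ is defined over $K_0$.

As $t$ is generic over $K_0$, each component of $Z$ now meets $X$ in a reduced scheme of pure dimension $d$. The resulting cycle $Z\cap X$ represents $Z|_X$. Suppose that it is algebraically equivalent to zero.

**Step 2: a homologically trivial divisor.** By [F, Example 10.3.2], $Z\cap X$ is a sum of differences of fibres $[W_x]-[W_{x'}]$. In each term, $x$ and $x'$ are points of a smooth connected projective curve $C$, and $W\subset X\times C$ is a subvariety of dimension $d+1$ dominating $C$.

Resolve each $W$, pull back $x-x'$ to the resolution, and take the disjoint union. We obtain a smooth projective $V_o$ of pure dimension $d+1$, a morphism $g_o:V_o\to X$, and a divisor $\Delta_o$ on $V_o$ such that
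$$[\Delta_o]=0\ \text{ in }H^2(V_o,\mathbb C),\qquad g_{o*}\Delta_o=Z\cap X\ \text{ as cycles}.$$

**Step 3: spreading out.** These data are defined over a finitely generated extension $K\subset\mathbb C$ of $K_0(t)$. Write $K$ as the function field of a $K_0$-variety $B$ with a dominant morphism $B\to S_0$. The inclusion $K\subset\mathbb C$ is a point $o\in B(\mathbb C)$ over $t$, and it lies in every nonempty open subset defined over $K_0$.

After shrinking $B$, the morphism $B\to S_0$ is smooth, and $(V_o,g_o,\Delta_o)$ is the fibre at $o$ of a triple $(V,g,\Delta)$. Here $V\to B$ is smooth and projective, $g$ is a $B$-morphism from $V$ to the family of complete intersections over $B$, and $\Delta$ is a relative divisor on $V$. The equality of cycles
$$g_*\Delta=p^*Z$$
holds over the generic point of $B$, so it holds everywhere after shrinking $B$ again.

Since $B\to S_0$ is a submersion, an analytic neighbourhood of $o$ is isomorphic over $S_0$ to a ball $T\subset S_0\times\mathbb C^l$. Restrict everything to $T$. Then $g:V\to\mathcal X$ is proper, and because $d\geq1$,
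$$\dim V=d+1+s\le 2d+s .$$
By Ehresmann's theorem $V$ is diffeomorphic to $V_o\times T$. Hence $[\Delta]=0$ in $H^2(V,\mathbb C)$.

**Step 4: integration.** Choose $\alpha$ with $\langle\alpha,\mathrm{cl}(Z)\rangle\ne0$, and let $\omega$ be given by the Proposition. The form $g^*\omega$ has compact support, and it is closed by (a). By (b) and Poincaré duality on $V$,
$$0\ne\langle\alpha,\mathrm{cl}(Z)\rangle=\int_{p^*Z}\omega=\int_\Delta g^*\omega=\int_V[\Delta]\cup[g^*\omega]=0 .$$
This contradiction proves the Theorem. ∎

## 4. Proof of the Proposition

We work in the analytic topology. For a complex space $A$, let $\Omega_A^{\le m}$ be the quotient complex $\mathcal O_A\to\dots\to\Omega_A^m$ of the complex of Kähler differentials. It is functorial in $A$ and receives a map from the constant sheaf $\mathbb C$. If $A$ is a manifold of dimension at most $m$, it resolves $\mathbb C$. We use no such exactness on singular spaces.

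### 4.1. The residue sequence

Fix $1\le k\le h$, and put $A=\mathcal X_{k-1}$, $D=\mathcal X_k$ and $e=s-k+1$. Locally on $Y$, choose linear fibre coordinates $z_1,\dots,z_e$ on $M_{k-1}$ such that $M_k=\{z_1=0\}$. Then $A$ is locally an open subset of $Y\times\mathbb C^e$, and
$$\Omega_A^m=\bigoplus_i p^*\Omega_Y^i\otimes{\textstyle\bigwedge}^{m-i}\langle \mathrm dz_1,\dots,\mathrm dz_e\rangle. \tag{2}$$
Multiplication by $z_1$ is injective on this sheaf, because $D$ is flat over $Y$. Define
$$\Omega_A^m(\log D)=\Omega_A^m+\frac{\mathrm dz_1}{z_1}\wedge\Omega_A^{m-1}\ \subset\ \Omega_A^m[1/z_1].$$
This sheaf is given by (2) with $\mathrm dz_1$ replaced by $\mathrm dz_1/z_1$. Hence the residue $\xi+\frac{\mathrm dz_1}{z_1}\wedge\eta\mapsto\eta|_D$ identifies its quotient by $\Omega^m_A$ with $\Omega_D^{m-1}$.

A change of coordinates multiplies $z_1$ by a unit, which changes neither the sheaf nor the residue. So for every $m$ we have, as on a manifold, an exact sequence of complexes
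$$0\to\Omega_A^{\le m}\to\Omega_A^{\le m}(\log D)\to\Omega_D^{\le m-1}[-1]\to0. \tag{3}$$

### 4.2. The vanishing lemma

**Lemma.** *If $q>s$ and $m+q\ge2s$, then $H_c^q(A,\Omega_A^m(\log D))=0$.*

*Proof.* Put $E=M_k\oplus\mathcal O_P$. This bundle has rank $e\le s$, and $\det E^\vee=\mathcal O(a_1+\dots+a_k)$.

It is also $1$-regular. Indeed, $H^1(M_k)=0$ because (1) is exact on global sections and $H^1(\mathcal O_P)=0$. For $2\le v\le N$, the group $H^v(M_k(1-v))$ lies between $\bigoplus_i H^{v-1}(\mathcal O_P(a_i+1-v))=0$ and $S\otimes H^v(\mathcal O_P(1-v))=0$.

The quotient $\Omega_A^1(\log D)/p^*\Omega^1_Y$ is locally free, and its dual has the local basis $z_1\partial_1,\partial_2,\dots,\partial_e$. The fields $\partial_2,\dots,\partial_e$ span $p^*M_k$. The field $z_1\partial_1$ can be replaced by the Euler field $\sum z_\nu\partial_\nu$, which is globally defined. So the dual is $p^*E$, and we get a locally split exact sequence
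$$0\to p^*\Omega^1_Y\to\Omega_A^1(\log D)\to p^*E^\vee\to0 .$$
Taking exterior powers, $\Omega_A^m(\log D)$ has a finite filtration whose graded pieces are the pull-backs to $A$ of
$$\Omega_Y^i\otimes{\textstyle\bigwedge}^{m-i}E^\vee\ \cong\ \Omega_Y^i\otimes{\textstyle\bigwedge}^{j}E\otimes\mathcal O(a_1+\dots+a_k),\qquad j=e-m+i .$$
Our hypothesis gives $j-i\le s-m\le q-s$.

The equations $F_1,\dots,F_{k-1}$ of $A$ are locally part of a system of coordinates along the fibres of $Y\times T\to Y$. So their Koszul complex remains a resolution after tensoring with any coherent sheaf pulled back from $Y$. Each graded piece therefore has a finite left resolution on $Y\times T$ by direct sums of sheaves $p^*G$, where
$$G=\Omega_Y^i\otimes{\textstyle\bigwedge}^jE\otimes\mathcal O(b),\qquad b\ge a_k\ge c .$$
It suffices to show that $H^{q'}_c(Y\times T,p^*G)=0$ for all $q'\ge q$.

By (R), $G$ is $(c-i+j-b)$-regular, and $c-i+j-b\le q-s$. Since $q-s>0$, it follows that $H^v(Y,G)=0$ for all $v\ge q-s$. The Dolbeault resolution gives $H^u_c(T,\mathcal O_T)=0$ for $u>s$. By (B), the Leray spectral sequence of the proper map $Y\times T\to T$ reads
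$$H_c^u(T,\mathcal O_T)\otimes H^v(Y,G)\ \Longrightarrow\ H_c^{u+v}(Y\times T,p^*G).$$
All its terms with $u+v\ge q$ vanish. ∎

### 4.3. Lifting $\alpha$

For $0\le k\le h$ put
$$r_k=s+d+h-k,\qquad \mathsf H_k=\mathbb H_c^{2r_k}\big(\mathcal X_k,\ \Omega_{\mathcal X_k}^{\le r_k+d}\big).$$
Let $k\ge 1$ and $r=r_{k-1}$. Sequence (3) gives an exact sequence
$$\mathsf H_k\xrightarrow{\ \delta\ }\mathsf H_{k-1}\longrightarrow\mathbb H_c^{2r}\big(A,\Omega_A^{\le r+d}(\log D)\big).$$
The last group is filtered by subquotients of the groups $H_c^q(A,\Omega_A^m(\log D))$ with $m+q=2r$ and $m\le r+d$. For these we have $q\ge r-d>s$ and $m+q\geq 2s$, so they vanish by the Lemma. Hence every $\delta$ is surjective.

Let $\theta\in H_c^{2s}(T,\mathbb C)$ have integral $1$. Let $\eta_0\in\mathsf H_0$ be the image of $\alpha\times\theta\in H_c^{2r_0}(Y\times T,\mathbb C)$. Choose successively $\eta_k\in\mathsf H_k$ with $\delta\eta_k=\eta_{k-1}$. We arrive at a class
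$$\eta_h\in\mathbb H_c^{2(d+s)}\big(\mathcal X,\Omega_{\mathcal X}^{\le2d+s}\big).$$

### 4.4. The form $\omega$ and property (a)

Let $\mathcal A^\bullet$ be the complex of sheaves of $C^\infty$ forms on $P\times T$. Let $\mathcal N^\bullet$ be the subcomplex of forms that pull back to zero under every map $g$ as in (a). It contains the ideal of $\mathcal X$, the differentials of elements of that ideal, and all holomorphic forms of degree greater than $2d+s$. It is also an ideal for the wedge product. So there is a map of complexes
$$\Omega_{\mathcal X}^{\le2d+s}\to\mathcal A^\bullet/\mathcal N^\bullet .$$

The sheaves $\mathcal A^m$, $\mathcal N^m$ and $\mathcal A^m/\mathcal N^m$ are modules over the $C^\infty$ functions, hence fine. The image of $\eta_h$ is therefore represented by a compactly supported form $\omega$ on $P\times T$ with $\mathrm d\omega\in\mathcal N^\bullet$. This is property (a).

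The map of complexes above commutes with pull-back by any $g$ as in (a). So when $g$ is proper, $g^*\omega$ represents the class $g^*\eta_h\in H_c^{2(d+s)}(V,\mathbb C)$.

### 4.5. Property (b)

By linearity we may assume that $Z$ is a subvariety. Let $\widetilde Z\to Z$ be a resolution. Put $\mathcal Z_k=\widetilde Z\times_Y\mathcal X_k$, with its proper map $g_k:\mathcal Z_k\to\mathcal X_k$.

The space $\mathcal Z_k$ is open in a vector bundle over $\widetilde Z$. It is thus a manifold of dimension $r_k$, and $g_k^*\eta_k$ lies in $H_c^{2r_k}(\mathcal Z_k,\mathbb C)$. The coordinate $z_1$ of §4.1 pulls back to a coordinate defining $\mathcal Z_k$ in $\mathcal Z_{k-1}$. So pull-back maps (3) to the ordinary residue sequence of this smooth pair, and (C) gives
$$\int_{\mathcal Z_{k-1}}g_{k-1}^*\eta_{k-1}=\pm2\pi\sqrt{-1}\int_{\mathcal Z_k}g_k^*\eta_k .$$

On $\mathcal Z_0=\widetilde Z\times T$ the integral is $\langle\alpha,\mathrm{cl}(Z)\rangle$. On $\mathcal Z_h$ it is $\int_{p^*Z}\omega$, by §4.4 and because $\mathcal Z_h\to p^{-1}(Z)$ is bimeromorphic. Hence
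$$\langle\alpha,\mathrm{cl}(Z)\rangle=\pm(2\pi\sqrt{-1})^h\int_{p^*Z}\omega ,$$
with a sign independent of $Z$. Multiplying $\omega$ by this constant gives (b) and preserves (a). This proves the Proposition, and with it the Theorem. ∎
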